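\documentclass[11pt,final]{article}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}\newtheorem{theorem}{Theorem}
\theoremstyle{plain}\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{plain}\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{plain}\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{condition}[theorem]{Condition}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{One compactness argument suffices for convergence rates in $\ell^1$-regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
We give a short proof of the theorem of Flemming and Gerth on convergence rates of $\ell^1$-regularization for injective, weak*-to-weak continuous operators.
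It covers sparse and non-sparse solutions and both parameter choices of the original theorem, with constants that are at least as good.
Neither the adjoint operator nor source elements appear.
They are replaced by one inequality, which follows by extracting a weak* convergent subsequence.
\end{abstract}

\section{Setting and main theorem}

Let $Y$ be a real Banach space and $A:\ell^1\rightarrow Y$ a bounded linear operator.
We want to recover $x^\dagger\in\ell^1$ from data $y^\delta\in Y$ satisfying
\begin{equation*}
\|y^\delta-Ax^\dagger\|_Y\leq\delta,\qquad\delta>0.
\end{equation*}
Given $p>1$ and $\alpha>0$, the method of $\ell^1$-regularization returns any minimizer $x_\alpha^\delta\in\ell^1$ of
\begin{equation*}
T_\alpha^\delta(x):=\|Ax-y^\delta\|_Y^p+\alpha\|x\|_{\ell^1}.
\end{equation*}
Weak* convergence in $\ell^1$ refers to the predual $c_0$.
Minimizers exist whenever $A$ is sequentially weak*-to-weak continuous, see \cite{Fle16}.

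The goal is to bound the error by a multiple of $\varphi(\delta)$ for a rate function $\varphi$.
The parameter $\alpha$ is selected either \emph{a priori}, so that
\begin{equation}\label{eq:apriori}
c_1\frac{\delta^p}{\varphi(\delta)}\leq\alpha\leq c_2\frac{\delta^p}{\varphi(\delta)}
\end{equation}
with fixed $c_1,c_2>0$, or by the \emph{discrepancy principle}
\begin{equation}\label{eq:dp}
\delta\leq\|Ax_\alpha^\delta-y^\delta\|_Y\leq\tau\delta
\end{equation}
with fixed $\tau\geq 1$.

Linear rates for sparse solutions were obtained under a source condition in \cite{GraHalSch11}.
Non-sparse solutions were treated in \cite{BurFleHof13,FleHeg14,FleHofVes16} under hypotheses on the range of the adjoint $A^\ast$.
Flemming and Gerth \cite{FleGer17} then discovered that for injective, sequentially weak*-to-weak continuous operators no such hypothesis has to be imposed.
The following is their Theorem~1, with the constants written out. Our contribution is its proof.

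\begin{theorem}\label{th:main}
Let $A$ be injective and sequentially weak*-to-weak continuous, and fix any $\beta\in(0,1)$.
There is an increasing sequence $(\gamma_n)_{n\in\bbN}$ of positive numbers, depending only on $A$ and $\beta$, such that for every $x^\dagger\in\ell^1$ the function
\begin{equation}\label{eq:phi}
\varphi(t):=2\inf_{n\in\bbN}\left(\sum_{k>n}\vert x^\dagger_k\vert+\gamma_n t\right),\qquad t\geq 0,
\end{equation}
is continuous, concave and increasing with $\varphi(0)=0$, and
\begin{equation*}
\|x_\alpha^\delta-x^\dagger\|_{\ell^1}\leq c\,\varphi(\delta)\qquad\text{for all }\delta>0.
\end{equation*}
Here
\begin{equation*}
c=\frac{1}{\beta}\left(1+\frac{1}{c_1}+c_2^{\frac{1}{p-1}}\right)\quad\text{under \eqref{eq:apriori}},
\qquad
c=\frac{1+\tau}{\beta}\quad\text{under \eqref{eq:dp}}.
\end{equation*}
In particular, $c$ depends neither on $x^\dagger$ nor on $\varphi$.
\end{theorem}

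As in \cite{FleGer17}, the linear rate for sparse solutions is a special case.

\begin{corollary}
Let $A$ be as in Theorem~\ref{th:main} and let $x^\dagger_k=0$ for all $k>m$.
If $\alpha\sim\delta^{p-1}$ or if \eqref{eq:dp} holds, then $\|x_\alpha^\delta-x^\dagger\|_{\ell^1}\leq C\delta$ for all $\delta>0$, where $C$ depends on $x^\dagger$ only through $m$.
\end{corollary}

\begin{proof}
Formula \eqref{eq:phi} gives $2\gamma_1\delta\leq\varphi(\delta)\leq 2\gamma_m\delta$.
Hence $\alpha\sim\delta^{p-1}$ is a choice of the form \eqref{eq:apriori}, and we may take $C=2c\gamma_m$.
\end{proof}

Section~\ref{sc:earlier} describes the earlier proofs and the origin of the ideas used here.
Sections~\ref{sc:proof} and~\ref{sc:proof2} contain the complete proof of Theorem~\ref{th:main} and can be read on their own.
Section~\ref{sc:remarks} compares the constants with those of \cite{FleGer17}.

\section{The range of $A^\ast$ and earlier proofs}\label{sc:earlier}

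Write $P_nx:=(x_1,\ldots,x_n,0,\ldots)$ for a sequence $x$.
In all the works on non-sparse solutions mentioned above, the central task is to bound $\|P_nh\|_{\ell^1}$ with the help of $\|Ah\|_Y$, where $h=x_\alpha^\delta-x^\dagger$.
This is done by testing $Ah$ against source elements $\eta\in Y^\ast$.
In \cite{BurFleHof13} each unit sequence $e^{(k)}$ is assumed to be of the form $A^\ast\eta$, which can fail \cite{FleHeg14}.
The following weaker requirement, adapted from \cite{FleHofVes16}, is the basis of \cite{FleGer17}.

\begin{condition}\label{cond}
There are $\mu\in(0,1)$ and positive numbers $\tilde{\gamma}_n$ such that, for every $n$ and every sequence $\xi=P_n\xi$ with entries in $\{-1,0,1\}$, some $\eta\in Y^\ast$ satisfies
\begin{equation*}
P_nA^\ast\eta=\xi,\qquad\|(I-P_n)A^\ast\eta\|_{\ell^\infty}\leq\mu,\qquad\|\eta\|_{Y^\ast}\leq\tilde{\gamma}_n.
\end{equation*}
\end{condition}

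Flemming and Gerth first show that the range of $A^\ast$ is dense in $c_0$, by decomposing $(\ell^\infty)^\ast$ and computing the null space of $A^{\ast\ast}$.
An induction on $n$ then turns approximation into exact interpolation of the first $n$ entries, which yields Condition~\ref{cond}.
Next, the estimates of \cite{FleHofVes16} convert this condition into a variational source condition.
Finally, the two parameter choices are analyzed separately.
Gerth and Hofmann \cite{GerHof17} extend the result to weak*-to-weak* continuous operators along the same route.
The theory is also treated in the monograph \cite{Fle18}, whose text was not available to us for comparison.

Our proof skips the density statement, the interpolation and Condition~\ref{cond} altogether, because the bound for $\|P_nh\|_{\ell^1}$ follows directly from the hypotheses.
This is Lemma~\ref{th:ehrling} below.
It is an inequality of Ehrling's type \cite{Ehr54}, and we prove it by the customary argument for such inequalities; see \cite[Theorem~20]{Huy19} for a version in reflexive spaces.
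In compressed sensing, inequalities of this shape are called robust null space properties \cite[Chapter~4]{FouRau13}.
Compactness was also used by Flemming \cite{Fle17} to show that variational source conditions exist in great generality.
That argument produces some rate function, but it gives neither \eqref{eq:phi} nor the linear rate for sparse solutions.

The other ingredients are known as well.
Variational source conditions go back to \cite{HofKalPoeSch07}, inequality \eqref{eq:split} is \cite[Lemma~5.1]{BurFleHof13}, and Section~\ref{sc:proof2} condenses the arguments of \cite{Fle12,HofMat12,FleGer17} into a single estimate.
We prove all of these steps below.

\section{Proof part I: variational source condition}\label{sc:proof}

We use the sequential Banach--Alaoglu theorem: since $c_0$ is separable, every bounded sequence in $\ell^1$ has a weak* convergent subsequence.

\begin{lemma}\label{th:ehrling}
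Let $A$ be injective and sequentially weak*-to-weak continuous.
For all $\varepsilon>0$ and $n\in\bbN$ there is $\gamma_n>0$ such that
\begin{equation}\label{eq:ehrling}
\|P_nh\|_{\ell^1}\leq\varepsilon\|h\|_{\ell^1}+\gamma_n\|Ah\|_Y\qquad\text{for all }h\in\ell^1.
\end{equation}
\end{lemma}

\begin{proof}
If not, then for each $j\in\bbN$ there is $h^{(j)}$, scaled to $\|h^{(j)}\|_{\ell^1}=1$, with
\begin{equation*}
1\geq\|P_nh^{(j)}\|_{\ell^1}>\varepsilon+j\,\|Ah^{(j)}\|_Y.
\end{equation*}
Thus $Ah^{(j)}\to 0$.
Pass to a subsequence with weak* limit $h$.
The continuity assumption gives $Ah=0$, and injectivity gives $h=0$.
So every component of $h^{(j)}$ tends to zero along the subsequence, contradicting $\|P_nh^{(j)}\|_{\ell^1}>\varepsilon$.
\end{proof}

Take $\varepsilon:=(1-\beta)/2$, enlarge the $\gamma_n$ if necessary so that they increase, and define $\varphi$ by \eqref{eq:phi}.
The $n$-th function in the infimum is affine and nonnegative, with slope at least $\gamma_1>0$.
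Therefore $\varphi$ is strictly increasing and concave, and so continuous on $(0,\infty)$.
It also satisfies
\begin{equation}\label{eq:scale}
\varphi(\lambda t)\leq\lambda\varphi(t)\qquad\text{for }\lambda\geq 1.
\end{equation}
Since the tails $\sum_{k>n}\vert x^\dagger_k\vert$ tend to zero, $\varphi(t)\to 0=\varphi(0)$ as $t\to 0$.

\begin{proposition}\label{th:vsc}
For all $x\in\ell^1$,
\begin{equation}\label{eq:vsc}
\beta\|x-x^\dagger\|_{\ell^1}\leq\|x\|_{\ell^1}-\|x^\dagger\|_{\ell^1}+\varphi\bigl(\|Ax-Ax^\dagger\|_Y\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put $h:=x-x^\dagger$.
By the triangle inequality, $\vert h_k\vert-\vert x_k\vert+\vert x^\dagger_k\vert$ is at most $2\vert h_k\vert$ and at most $2\vert x^\dagger_k\vert$.
Use the first bound for $k\leq n$ and the second for $k>n$, and sum:
\begin{equation}\label{eq:split}
\|h\|_{\ell^1}-\|x\|_{\ell^1}+\|x^\dagger\|_{\ell^1}\leq 2\|P_nh\|_{\ell^1}+2\sum_{k>n}\vert x^\dagger_k\vert.
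\end{equation}
Now insert $2\|P_nh\|_{\ell^1}\leq(1-\beta)\|h\|_{\ell^1}+2\gamma_n\|Ah\|_Y$ from \eqref{eq:ehrling} and take the infimum over $n$.
\end{proof}

\section{Proof part II: convergence rates}\label{sc:proof2}

Write the residual as $\|Ax_\alpha^\delta-y^\delta\|_Y=s\delta$ with $s\geq 0$.
From $T_\alpha^\delta(x_\alpha^\delta)\leq T_\alpha^\delta(x^\dagger)$ and from the triangle inequality, respectively, we get
\begin{equation*}
\|x_\alpha^\delta\|_{\ell^1}-\|x^\dagger\|_{\ell^1}\leq\frac{\delta^p}{\alpha}(1-s^p)
\qquad\text{and}\qquad
\|Ax_\alpha^\delta-Ax^\dagger\|_Y\leq(1+s)\delta.
\end{equation*}
Together with \eqref{eq:vsc} and \eqref{eq:scale} this yields
\begin{equation}\label{eq:master}
\beta\|x_\alpha^\delta-x^\dagger\|_{\ell^1}\leq\frac{\delta^p}{\alpha}(1-s^p)+(1+s)\varphi(\delta).
\end{equation}

Under \eqref{eq:dp} we have $1\leq s\leq\tau$, so the right-hand side of \eqref{eq:master} is at most $(1+\tau)\varphi(\delta)$.

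Under \eqref{eq:apriori} we have $\varphi(\delta)/c_2\leq\delta^p/\alpha\leq\varphi(\delta)/c_1$, so it is at most
\begin{equation*}
\left(1+\frac{1}{c_1}+s-\frac{s^p}{c_2}\right)\varphi(\delta)
\leq\left(1+\frac{1}{c_1}+c_2^{\frac{1}{p-1}}\right)\varphi(\delta).
\end{equation*}
The last step holds because $s-s^p/c_2$ never exceeds $s$ and is negative for $s>c_2^{1/(p-1)}$.
This proves Theorem~\ref{th:main}.\qed

\section{Remarks and open questions}\label{sc:remarks}

Nothing in this section is needed for Theorem~\ref{th:main}.
We first check that avoiding source elements costs nothing in the rate.

\begin{proposition}\label{th:dual}
Condition~\ref{cond} holds with $\mu$ and $(\tilde{\gamma}_n)_{n\in\bbN}$ if and only if \eqref{eq:ehrling} holds for all $n$ with $\varepsilon=\frac{\mu}{1+\mu}$ and $\gamma_n=\frac{\tilde{\gamma}_n}{1+\mu}$.
\end{proposition}

\begin{proof}
With these constants, \eqref{eq:ehrling} is a rearrangement of
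\begin{equation}\label{eq:nsp}
\|P_nh\|_{\ell^1}\leq\mu\|(I-P_n)h\|_{\ell^1}+\tilde{\gamma}_n\|Ah\|_Y.
\end{equation}
Condition~\ref{cond} with $\xi=\sgn P_nh$ implies \eqref{eq:nsp}, as noted in \cite{FleHofVes16}, because
$\|P_nh\|_{\ell^1}=\la\eta,Ah\ra-\la(I-P_n)A^\ast\eta,(I-P_n)h\ra$.

Conversely, assume \eqref{eq:nsp} and let $\xi$ be as in Condition~\ref{cond}.
Then $\bigl(\mu(I-P_n)h,\tilde{\gamma}_nAh\bigr)\mapsto\la\xi,h\ra$ is a well-defined linear functional of norm at most one on a subspace of $\ell^1\times Y$, equipped with the sum of the two norms.
The Hahn--Banach theorem provides $\zeta\in\ell^\infty$ and $\omega\in Y^\ast$ of norm at most one with $\xi=\mu(I-P_n)\zeta+\tilde{\gamma}_nA^\ast\omega$.
Take $\eta:=\tilde{\gamma}_n\omega$.
\end{proof}

The corresponding value $\beta=1-2\varepsilon=\frac{1-\mu}{1+\mu}$ is the one in \cite{FleGer17}.
The smallest constants in \eqref{eq:ehrling} are positive and nondecreasing in $n$, so they may be used in \eqref{eq:phi}.
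They give a rate function no larger than the one obtained there from any choice of source elements.
The constant $c$ is the same as in \cite{FleGer17} for the discrepancy principle.
For the a priori choice, $c_2^{1/(p-1)}$ replaces $(1+2c_2)^{1/(p-1)}$.

The continuity of $A$ entered only to conclude $Ah=0$ in Lemma~\ref{th:ehrling}.
That conclusion also holds if $Y$ is a dual space and $A$ is sequentially weak*-to-weak* continuous.
Thus the same proof covers the setting of \cite{GerHof17}.

Flemming and Gerth ask whether $\mu$ affects the growth of the constants in Condition~\ref{cond}.
Inequality \eqref{eq:ehrling} makes it easy to see that it can.
In the spirit of the bidiagonal example of \cite{FleHeg14}, let $Y=\ell^2$ and $[Ah]_k:=2^{-k}(h_k-h_{k+1})$.
This operator is injective, and it is sequentially weak*-to-weak continuous because it extends boundedly to $\ell^2$.
Let $\varepsilon=1/q$ with an integer $q\geq 3$, that is, $\mu=1/(q-1)$.
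Then the smallest constant in \eqref{eq:ehrling} satisfies
\begin{equation*}
\frac{2^{qn}}{2q}\leq\gamma_n\leq n\,2^{qn}.
\end{equation*}
For the lower bound, insert $h=e^{(1)}+\cdots+e^{(qn-1)}$.
For the upper bound, pick $j\leq qn$ with $\vert h_j\vert\leq\|h\|_{\ell^1}/(qn)$, note that
$\vert h_k-h_j\vert\leq\sum_{i<qn}2^i\vert[Ah]_i\vert\leq 2^{qn}\|Ah\|_Y$ for $k\leq n$, and sum over these $k$.
By Proposition~\ref{th:dual}, the exponential growth rate of the best $\tilde{\gamma}_n$ therefore depends on $\mu$.

Like the original proof, ours gives no bound on $\gamma_n$ for a general operator.
It also leaves the non-injective case aside: if $\varepsilon<1$, any nonzero $h$ with $Ah=0$ violates \eqref{eq:ehrling} for large $n$.
One may ask whether a variant of Lemma~\ref{th:ehrling} would simplify the analysis of that case in \cite{Fle16}.

\end{document}
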